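# The Power of $d$ Choices for Supermarket Models with General Service Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ parallel FIFO queues with Poisson arrivals of rate $n\lambda$ and a general service time $S$ of mean one. Each job joins the shortest of $d\ge2$ randomly sampled queues. For every $\lambda<1$ we determine how the equilibrium queue length tail decays as $n\to\infty$. If $S$ has an exponential moment, the decay is doubly exponential and the longest queue has length $\log\log n/\log d+O(1)$. For power law service times we prove the three regimes that Bramson, Lu and Prabhakar derived from an asymptotic independence ansatz, without assuming it. We then turn to heavy traffic. If $\mathbb ES^3<\infty$, an equilibrium queue length is within $C\log d$, in mean, of $\log(1/(1-\lambda))/\kappa(d)$, for all $2\le d\le n$ and $3/4\le\lambda\le1-1/n$. Here $e^{-\kappa(d)}$ is the probability that a busy period of the M/G/1 queue with arrival rate $d$ is finite. The proofs work in the $n$-server system and use no mean field limit.

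## 1. Introduction

This paper concerns randomized load balancing in equilibrium when service times are not exponential. There are $n$ unit speed servers, each with its own FIFO queue. Jobs arrive in a Poisson stream of rate $n\lambda$, with $\lambda<1$, and have i.i.d. service times distributed as $S$, where $\mathbb ES=1$. A job samples $d$ queues without replacement and joins the shortest, breaking ties uniformly. This is the supermarket model, or $JSQ(d)$.

For exponential $S$, Vvedenskaya, Dobrushin and Karpelevich [21] and Mitzenmacher [17] showed that the fraction of queues of length at least $k$ tends to $\lambda^{(d^k-1)/(d-1)}$. The tail is thus doubly exponential, and the mean delay grows only like $\log(1/(1-\lambda))/\log d$ as $\lambda\to1$. Luczak and McDiarmid [16] showed that the longest queue has length $\log\log n/\log d+O(1)$. These three facts are what is meant by the power of $d$ choices.

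Much later work lets $\lambda\to1$ together with $n\to\infty$. Mukherjee et al. [18] and Bhamidi, Budhiraja and Dewaskar [4] obtain diffusion limits when $d$ grows. The equilibrium is located for certain ranges of growing $d$ in [10, 20], and for fixed $d$ and $\lambda=1-1/n$ in [13]. Heavy traffic limits of mean field models are computed in [12]. These results are for exponential job sizes. For Coxian job sizes, [15] proves vanishing delay when $d$ is sufficiently large.

For general $S$ and moderate $d$ much less is known. The system is stable [11], and its equilibrium marginals are tight in $n$ [5]. Bramson, Lu and Prabhakar [6] proposed the ansatz that the queues become independent in equilibrium. Assuming it, they showed in [8] that a service tail $x^{-\beta}$ produces a doubly exponential, exponential or polynomial queue length tail, according as $\beta$ is above, at or below $d/(d-1)$. They proved the ansatz for decreasing hazard rates and for small $\lambda$ [7]. Aghajani and Ramanan [2] established a hydrodynamic limit, and Agarwal and Ramanan [1] proved doubly exponential decay for its invariant states, leaving open the relation to the $n$-server equilibria. To our knowledge, none of the three facts above has been proved at high load even for constant service times and $d=2$.

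We prove all three for general service times. Theorem 2.1 gives the decay rates of [8] and the length of the longest queue at every load. Theorem 2.4 gives the heavy traffic delay, uniformly in $n$, $d$ and $\lambda\le 1-1/n$. Its leading constant comes from the Laplace transform of $S$ and not from the variance. Theorem 2.6 locates the longest queue in heavy traffic.

We now comment on the proofs. Since no mean field limit of the equilibria is available, we look for bounds on the empirical distribution that hold at all times in long windows. The main step, Proposition 4.3, shows that almost all queues stay in a band of bounded width. It uses exponential potentials in the spirit of Peres, Talwar and Wieder [19]; see also [13] for exponential service. Such potentials are not integrable for heavy tailed $S$. We repair this by moving the excess of each long service into an auxiliary *backlog*, which is subtracted in the upper potential only. A finite mean is then enough.

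Above the band we use layered induction, as in Azar et al. [3]. Each step is reduced to events that are exactly independent across servers, and the resulting recursions are those found in [8] for the cavity queue. The band is located by a corrector that cancels the effect of idleness on the mean workload. Choosing exponential test functions that are insensitive to the start of a service is an idea from the BAR approach [9].

### 1.1. Organization of the paper

Section 2 states the results. Section 3 constructs the process, and Section 4 proves the estimate on the band. Sections 5, 6 and 7 prove Theorems 2.1, 2.4 and 2.6. Two elementary estimates are proved in Appendix A.

### 1.2. Notation and setup

We assume $S>0$ a.s. Let $Q_i$ be the number of jobs at server $i$, let $q_i=(Q_i-1)^+$ be the number waiting, and let $R_i$ be the residual service time, with $R_i=0$ at an idle server. Write $\langle f\rangle=n^{-1}\sum_if_i$ and
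$$G_k=\langle\mathbf 1\{Q\ge k\}\rangle,\qquad I=1-G_1,\qquad\varepsilon=1-\lambda .$$
The Markov process $(Q_i,R_i)_{i\le n}$ is positive Harris recurrent [5, 11]. All statements refer to its stationary version, which is exchangeable. By Little's law and its distributional form,
$$\mathbb P(Q_1=0)=\varepsilon,\qquad \mathbb ER_1^p=\lambda\,\mathbb ES^{p+1}/(p+1)\quad(p>0).$$
Positive constants $c,C$ may change from line to line and never depend on $n$. "W.h.p." means with probability tending to one as $n\to\infty$.

## 2. Main Results

We begin with fixed $d$ and $\lambda$. Let $\underline P_k$ and $\overline P_k$ be the lower and upper limits of $\mathbb P(Q_1\ge k)$ as $n\to\infty$. For $\beta>1$ put
$$\Lambda=(d-1)(\beta-1),\qquad \beta-1=\ell+\varphi\quad\text{with }\ell\in\{0,1,\dots\},\ \varphi\in(0,1].$$
If $\Lambda<1$, put $\nu=(\beta-1)/(1-\Lambda)$. If $\Lambda>1$, let $\gamma\in(1,d)$ be the root of
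$$(d-1)\big(\gamma^{-1}+\dots+\gamma^{-\ell}+\varphi\gamma^{-\ell-1}\big)=1.\tag{2.1}$$

**Theorem 2.1.** *Fix $d\ge2$ and $\lambda\in(0,1)$. The following hold for all $k\ge1$, with constants depending only on $d$, $\lambda$ and the law of $S$.*

*(a) If $S$ has an exponential moment, then $e^{-Cd^k}\le\underline P_k\le\overline P_k\le Ce^{-cd^k}$, and w.h.p.*
$$\Big|\max_iQ_i-\frac{\log\log n}{\log d}\Big|\le C .$$

*Suppose instead that $c'x^{-\beta}\le\mathbb P(S>x)\le C'x^{-\beta}$ for $x\ge1$, where $\beta>1$.*

*(b) If $\Lambda>1$, the conclusions of (a) hold with $\gamma$ in place of $d$.*

*(c) If $\Lambda=1$, then $e^{-Ck}\le\underline P_k\le\overline P_k\le Ce^{-ck}$.*

*(d) If $\Lambda<1$, then $ck^{-\nu}\le\underline P_k\le\overline P_k\le Ck^{-\nu}$.*

*The lower bounds in (a) hold for every $S$. In (b)–(d), the upper bounds need only the upper bound on $\mathbb P(S>x)$, and the lower bounds only the lower one.*

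**Remark 2.2.**

(i) The exponents are those of [8, Theorems 1.1–1.3]. Since $\gamma$ and $\nu$ are continuous in $\beta$, the logarithmic asymptotics of [8] also follow when only $\log\mathbb P(S>x)\sim-\beta\log x$ is assumed and $\Lambda\neq1$.

(ii) As $\beta\to\infty$ we have $\gamma\to d$. So if $S$ has all moments, as a lognormal does, then $\max_iQ_i\sim\log\log n/\log d$ in probability.

(iii) We neither use nor prove asymptotic independence, or the equality $\underline P_k=\overline P_k$.

The heavy traffic behavior is governed by the following function.

**Definition 2.3.** For $r>1$ let $z(r)$ be the unique solution in $(0,1)$ of
$$z=\mathbb E\,e^{-r(1-z)S},$$
and put $\kappa(r)=-\log z(r)$. Thus $z(r)$ is the probability that a busy period of the M/G/1 queue with arrival rate $r$ is finite. Set
$$k^*=\frac{1}{\kappa(d)}\log\frac1{1-\lambda}.$$

**Theorem 2.4.** *Suppose $\mathbb ES^3<\infty$. There is a constant $C$, depending only on the law of $S$, such that for all $2\le d\le n$ and $3/4\le\lambda\le1-1/n$,*
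$$\mathbb E\,|Q_1-k^*|\le C\log d .$$
*The mean waiting time is also within $C\log d$ of $k^*$.*

**Remark 2.5.**

(i) For fixed $d$ the error is bounded, in particular in the Halfin–Whitt regime and at $\lambda=1-1/n$. Some restriction on $\lambda$ is needed: comparison with one server of speed $n$ shows that the mean workload per server is at least $\lambda\mathbb ES^2/(2n\varepsilon)$.

(ii) For exponential service $\kappa(d)=\log d$. For $d=2$, the coefficient $1/\kappa(2)$ is about $1.44$ for exponential service and $0.63$ for constant service. It can be near $0.63$ for laws of arbitrarily large variance.

(iii) As $d\to\infty$, $\kappa(d)\sim-\log\mathbb Ee^{-dS}$. The benefit of growing choices is therefore determined by the *short* jobs. Take $\varepsilon=n^{-1/2}$ and $d=d_n\to\infty$.

- If $S$ is Gamma with shape $a$ and $\log d_n=o(\sqrt{\log n})$, the mean wait is asymptotic to $\log n/(2a\log d_n)$.
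- If $\operatorname{ess\,inf}S=s_0>0$ and $d_n\log d_n=o(\log n)$, it is asymptotic to $\log n/(2s_0d_n)$.

When $d_n$ is a power of $n$, the error term dominates and the theorem does not identify the order of the delay.

(iv) The lower bound holds for every symmetric stationary rule that sends each job to one of $d$ uniformly sampled servers without knowing the durations of services not yet begun (Lemma 6.1). So $JSQ(d)$ is within $C\log d$ of optimal in this class.

**Theorem 2.6.** *Suppose $S$ has an exponential moment, $2\le d=d_n\le n$ and $3/4\le\lambda=\lambda_n\le1-1/n$. Then the following sequence is tight:*
$$\frac1{\log d}\Big(\max_iQ_i-k^*-\frac{\log\log n}{\log d}\Big).$$

## 3. Poisson Representation and Preliminary Estimates

In a given state, server $i$ receives jobs at rate $a_i$, equal to $n\lambda$ times the probability that it is chosen. The sampling rule gives the following.

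- **(A1)** $a_i\le\lambda d$ and $\langle a\rangle=\lambda$. If $Q_i\le Q_j$, then $a_i\ge a_j$.
- **(A2)** A set of $gn$ servers has total rate at least $\lambda n\binom{gn}d/\binom nd$. Equality holds for $\{i:Q_i\ge k\}$, whose total rate is therefore at most $\lambda nG_k^2$.
- **(A3)** If $Q_i\ge k$, then $a_i\le\lambda dG_k^{d-1}$. Note that $dg^{d-1}\le2g$ for $g\le1/2$.
- **(A4)** If $Q_i\le k$, then $a_i\ge\lambda d\,(1-d(1-G_{k+1}))$. If also $G_k\ge2d/n$, then $a_i\ge\lambda(G_k/2)^{d-1}$.

The last bound holds because $a_i$ is at least the average rate in $\{j:Q_j\ge k\}$.

For $s\in\mathbb Z$ we call $[s,s+1)$ *slot* $s$. Each server $i$ has the following *primitives*, all independent.

- A unit intensity Poisson process on $\mathbb R\times[0,d]$. A point $(t,u)$ has *mark* $u$, and is an arrival to server $i$ if $u\le a_i(t-)$.
- For each slot $s$, independent copies $S_{i,s,1},S_{i,s,2},\dots$ of $S$. The $l$-th service begun by server $i$ in slot $s$ has duration $S_{i,s,l}$.

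Starting in equilibrium at time $-T$ and letting $T\to\infty$ realizes the stationary process on $\mathbb R$ jointly with the primitives. We use the filtration generated by the state process. Almost surely no two servers begin a service at the same time.

Let $N_{i,s}$ be the first $l$ with $S_{i,s,1}+\dots+S_{i,s,l}\ge1$, and let $Z_{i,s}$ be the largest of these $N_{i,s}$ terms. Only these terms can be used, and at most one of them exceeds $1$. Hence, for $K\ge1$, the sum of $(S-K)^+$ over the services begun by server $i$ in slot $s$ is at most $(Z_{i,s}-K)^+$. Also
$$\mathbb P(Z>x)=\mathbb EN\cdot\mathbb P(S>x),\qquad x\ge1 .$$

A *start* is the transition $(q_i,R_i)=(q,0)\to(q-1,S)$. We regard an arrival to an idle server as $q_i:0\to1$ followed at once by a start. For a function $f$ of the state, let $\mathcal Lf$ be its right derivative along the deterministic motion plus $\sum_ia_i\Delta_if$, where $\Delta_if$ is the change caused by $q_i\to q_i+1$. Call $f$ *admissible* if no start increases it in mean. In that case $f-\int\mathcal Lf\,dt$ is a local supermartingale. Increasing concave functions of admissible functions are admissible.

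**Lemma 3.1.** *Let $F,g$ be nonnegative stationary processes, and let $A$ be nondecreasing with $A_0=0$ and $\mathbb EA_t\le at$. If $F_t+\int_0^tg-A_t$ is a local supermartingale, then $\mathbb Eg\le a$. In particular, if $f\ge0$ is admissible and $\mathcal Lf\le h-g$ with $g,h\ge0$, then $\mathbb Eg\le\mathbb Eh$.*

*Proof.* By localization and Fatou's lemma, $\mathbb E[\int_0^Tg\wedge B;\,F_0\le B']\le B'+aT$. The left side is at least $T(\mathbb E[g\wedge B]-B\,\mathbb P(F_0>B'))$. Divide by $T$ and let $T$, $B'$ and $B$ tend to infinity in this order. ∎

The next lemma is proved in Appendix A.

**Lemma 3.2.** *Let $X_0,X_1,\dots$ be i.i.d. and nonnegative with mean less than $c_0$, and let*
$$\tau=\max\{j\ge0:X_0+\dots+X_j\ge c_0(j-1)\}.$$
*Then $1\le\tau<\infty$ and $X_0+\dots+X_\tau\le c_0\tau$. If $\mathbb P(X_0>x)=O(x^{-\beta})$ with $\beta>1$, then $\mathbb P(\tau>x)=O(x^{1-\beta})$. If $X_0$ has an exponential moment, so has $\tau$.*

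## 4. Confinement of the Bulk of the Queues

In this section only $\mathbb ES=1$ is assumed. Fix $\delta\in(0,1/100]$. Constants may depend on $\delta$ and the law of $S$, but not on $d$ or $\lambda$.

For $K\ge1$ define the *backlog* of server $i$ by
$$b_i(t)=\sup_{u\le t}\Big\{\sum(S-K)^+-\delta(t-u)\Big\},$$
where the sum runs over the services begun by server $i$ in $[u,t]$. Thus $b_i$ jumps by $(S-K)^+$ at a start and decreases at rate $\delta$ while positive. In particular $R_i\le K+b_i$. We add the backlogs to the state. Server $i$ is *backlogged* if $b_i>0$, and a state is *regular* if at most $\delta n$ servers are backlogged.

**Lemma 4.1.** *One can choose $K$ so that $(1+2\delta)\mathbb E(S\wedge K)\ge1+\delta$ and the following hold.*

*(i) On slot $s$ we have $b_i\le\xi_{i,s}$, where $\xi_{i,s}$ is a function of the primitives of server $i$. Its law does not depend on $i,s,n,d,\lambda$.*

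*(ii) An irregular state occurs in a given slot with probability at most $e^{-\delta^2n/2}$.*

*(iii) If $\mathbb P(S>x)=O(x^{-\beta})$, then $\mathbb P(\xi>x)=O(x^{1-\beta})$. If $S$ has an exponential moment, so has $\xi$. If $\mathbb ES^3<\infty$, then $\mathbb E\xi^2<\infty$.*

*Proof.* Part (i) holds with
$$\xi_{i,s}=\sup_{j\ge0}\Big\{\sum_{l=0}^j(Z_{i,s-l}-K)^+-\delta(j-1)^+\Big\}.$$
By the maximal ergodic inequality, $\mathbb P(\xi>0)\le2\mathbb P(Z>K)+\mathbb E(Z-K)^+/\delta$. For large $K$ this is at most $\delta/2$, and Hoeffding's inequality gives (ii).

Lemma 3.2 with $c_0=\delta$ gives $\xi\le\delta\tau$, and hence the first two claims in (iii). The third is the theorem of Kiefer and Wolfowitz [14]: the maximum of a random walk with negative drift has a second moment if the positive part of its step has a third moment. ∎

Fix this $K$. For $0<\theta\le\theta_0:=\delta/(16K^2)$ put
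$$y_i=q_i+(1-\delta)(R_i-b_i),\qquad x_i=q_i+(1+2\delta)(R_i\wedge K),$$
$$U=\theta^{-1}\log\langle e^{\theta y}\rangle,\qquad L=-\theta^{-1}\log\langle e^{-\theta x}\rangle,\qquad V=U-L .$$
We will use repeatedly that
$$q_i-b_i\le y_i\le q_i+K,\qquad q_i\le x_i\le q_i+2K,\qquad y_i\ge q_i\vee(x_i-K)\ \text{ if }b_i=0.\tag{4.1}$$
Let $p$ and $p'$ be the probability vectors proportional to $e^{\theta y_i}$ and $e^{-\theta x_i}$. We treat two settings together.

- **Setting (U):** $X=U$, and we assume $10\delta\le1-\lambda$. Here $p'$ is replaced by $0$.
- **Setting (V):** $X=V$, and we assume $\lambda\ge3/4$.

**Lemma 4.2.** *Let $\chi>0$ and $v_\theta=K+\theta^{-1}\log(1/\delta)$. At a state where*
$$36K^2\chi\max_i(p_i+p_i')\le\delta,\tag{4.2}$$
*a start does not increase $e^{\chi X}$ in mean, and*
$$\mathcal Le^{\chi X}\le\chi e^{\chi X}\big(-\delta+3\cdot\mathbf 1\{X<v_\theta\}+4n\,\mathbf 1\{\text{irregular}\}\big).$$

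*Proof.* *Jumps.* Suppose $(y_i,x_i)$ changes by $(\Delta,\Delta')$, where $|\Delta|,|\Delta'|\le2K$. We use $\log(1+u)\le u$, and $e^u\le1+u+u^2$ for $u\le1$. These show that $X$ increases by at most
$$J=p_i(\Delta+\delta/4)+p_i'(-\Delta'+\delta/4).$$
Since $|J|\le3K(p_i+p_i')$, condition (4.2) gives
$$e^{\chi J}-1\le\chi\big[p_i(\Delta+\delta/2)+p_i'(-\Delta'+\delta/2)\big].$$
At a start, $\mathbb E\Delta=-1+(1-\delta)\mathbb E(S\wedge K)\le-\delta$ and $\mathbb E\Delta'\ge\delta$. This proves the first claim.

At an arrival $\Delta=\Delta'=1$. Between jumps, $\dot y_i\le-\mathbf 1\{Q_i>0\}+2\delta$ and $\dot x_i\ge-\mathbf 1\{Q_i>0\}-2\delta$. Hence $\mathcal Le^{\chi X}\le\chi e^{\chi X}\Gamma$, where $\Gamma=\Gamma_+$ in setting (U), $\Gamma=\Gamma_++\Gamma_-$ in setting (V), and
$$\Gamma_+=(1+\delta)\sum_ip_ia_i-1+\sum_{\rm idle}p_i+2\delta,\qquad
\Gamma_-=-(1-\delta)\sum_ip_i'a_i+1-\sum_{\rm idle}p_i'+2\delta .$$
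Always $\Gamma+\delta\le4n$. Assume from now on that the state is regular.

*Arrival terms.* Put $w_i=e^{\theta(y_i\wedge q_i)}$ and $w_i'=e^{-\theta q_i}$. By (4.1),
$$p_i\le(1+\delta)\frac{w_i}{n\langle w\rangle},\qquad p_i'\ge(1-\delta)\frac{w_i'}{n\langle w'\rangle},$$
the second bound referring to setting (V). Let $g(t)$ and $f(t)$ be the fractions of servers with $w_i>t$ and with $w_i'>t$.

The set $\{w_i>t\}$ lies in $\{e^{\theta q_i}>t\}$, and the two differ only by backlogged servers. So the larger set has fraction at most $g+\delta$. It follows that the total rate of $\{w_i>t\}$ is at most $\lambda ng(g+3\delta)$: use (A2) if $g\ge\delta$ and (A3) if $g<\delta$. By (A2) applied to its complement, the total rate of $\{w_i'>t\}$ is at least $\lambda nf(2-f)$. Integrating over $t>0$ gives
$$\frac{\langle aw\rangle}{\langle w\rangle}\le\lambda(\rho_++3\delta),\qquad\frac{\langle aw'\rangle}{\langle w'\rangle}\ge\lambda(2-\rho_-),$$
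where $\rho_+=\int g^2/\int g\le1$ and $\rho_-=\int f^2/\int f\le1$.

*Idle terms.* An idle server has $y_i\le0$ and $x_i=0$, and regularity gives $e^{\theta U}\ge1-\delta$. Hence $\sum_{\rm idle}p_i\le Ie^{-\theta U}\le I+2\delta$. In setting (V) we also have $\sum_{\rm idle}p_i'\ge I$.

In setting (U) we conclude that $\Gamma\le\lambda-1+8\delta+e^{-\theta U}\le-2\delta+e^{-\theta U}$, which gives the claim. In setting (V) we conclude that
$$\Gamma\le\lambda(\rho_++\rho_--2)+16\delta\le16\delta .$$
Let $\mu$ be a median of the $q_i$. Then $g(t)\le1/2$ for $t\ge e^{\theta\mu}$ and $f(t)\le1/2$ for $t\ge e^{-\theta\mu}$. Therefore
$$\rho_+\le\frac12+\frac{e^{\theta\mu}}{2\langle w\rangle},\qquad\rho_-\le\frac12+\frac{e^{-\theta\mu}}{2\langle w'\rangle}.$$
If $V\ge v_\theta$, then $\langle w\rangle\langle w'\rangle\ge e^{\theta(V-K)}\ge4$, so one of $\rho_\pm$ is at most $3/4$. Then $\Gamma\le-3/16+16\delta\le-\delta$. ∎

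**Proposition 4.3.** *For every $A>0$ there are $\theta\in(0,\theta_0]$ and $v,C<\infty$ such that, in either setting,*
$$\mathbb P\big(\text{the state is regular and }X(t)\le v\text{ for all }t\in[0,1]\big)\ge1-Cn^{-A}.$$

*Proof.* We may take $n$ large. Let $X^0$ denote $X$ with $\theta=\theta_0$, and let $\chi_0=\delta/(72K^2)$. For this value (4.2) always holds.

*Step 1: a logarithmic bound.* Put $u=e^{\chi_0X^0}$ and $M=e^{\delta^2n/4}$. Apply Lemma 3.1 to the admissible function $M\log(1+u/M)$. By Lemmas 4.2 and 4.1(ii),
$$\delta\,\mathbb E\frac u{1+u/M}\le3e^{\chi_0v_{\theta_0}}+4nMe^{-\delta^2n/2}\le C .$$
So $\mathbb E(u\wedge M)\le C$. With $B=(A+1)/\chi_0$ this gives $\mathbb P(X^0>B\log n)\le Cn^{-A}$.

Let $\sigma$ be the first time $t\ge-n$ at which the state is irregular or $X^0>2B\log n$. Up to time $\sigma$, the process $e^{\chi_0X^0(t)}+C(1-t)$ is a nonnegative supermartingale on $[-n,1]$. The maximal inequality on the event $\{X^0(-n)\le B\log n\}$, together with Lemma 4.1(ii), gives $\mathbb P(\sigma\le1)\le Cn^{-A}$.

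*Step 2: a constant bound.* Let $\underline x=0$ in setting (U) and $\underline x=\min_jx_j$ in setting (V). Put $B'=2B+2/\theta_0$ and $\theta=1/(2B')$. Before $\sigma$ we have $\max_iy_i\le\underline x+B'\log n$, and hence $X\le B'\log n$.

By (4.1), each server that is not backlogged then has $y_j\ge\underline x-K$ and $x_j\le\underline x+B'\log n+K$. It follows that $p_i+p_i'\le Cn^{-1/2}$ for all $i$. This remains true between an arrival to an idle server and the ensuing start. So (4.2) holds up to $\sigma$ with $\chi=n^{1/4}$, and
$$\mathcal Le^{\chi X}\le-\chi\delta e^{\chi X}+3\chi e^{\chi v_\theta}.$$
Integrating from time $-n$,
$$\mathbb E[e^{\chi X(0)};\sigma>0]\le e^{\chi(B'\log n-\delta n)}+3\delta^{-1}e^{\chi v_\theta}\le Ce^{\chi v_\theta}.$$
The maximal inequality on $[0,1]$ now gives
$$\mathbb P\big(\sup_{[0,1]}X>v_\theta+1,\ \sigma>1\big)\le(C+3\chi)e^{-\chi}.$$
Take $v=v_\theta+1$. ∎

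## 5. Proof of Theorem 2.1

### 5.1. Upper bounds

Here $S$ has an exponential moment (case (a)) or satisfies $\mathbb P(S>x)=O(x^{-\beta})$ (cases (b)–(d)). In case (a) all estimates of this subsection are uniform in $d$ and $\lambda$.

Choose $K_0\ge1$ with $\mathbb E(Z-K_0)^+\le1/8$, and put $\alpha=1/(8K_0)$. Call a Poisson point *light* if its mark is at most $\alpha$. Define
$$X_{i,s}=K_0\cdot\#\{\text{light points of server $i$ in slot $s$}\}+(Z_{i,s}-K_0)^+,$$
which has mean at most $1/4$. Let $\tau_{i,s}$ be given by Lemma 3.2 for the sequence $(X_{i,s-l})_{l\ge0}$ and $c_0=1/2$. The slots $s-\tau_{i,s},\dots,s$ contain at most $\tau_{i,s}$ light points of server $i$.

A *profile* is a nonincreasing positive sequence $\pi=(\pi_j)_{j\ge0}$ with $\pi_0\le\alpha/2$. Put $\alpha_j=d\pi_j^{d-1}\le\alpha$. Let $\mathcal E_{i,s,k}$ be the event that these slots contain $k$ points of server $i$ whose marks, in order of time, are at most $\alpha_0,\dots,\alpha_{k-1}$. This event depends only on the primitives of server $i$. Write $\Psi_k(\pi)$ for its probability.

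**Lemma 5.1.** *Let $m\ge0$ and $k,T\ge1$ be integers. Suppose that $G_{m+j}\le\pi_j$ on $[s-T,s+1)$ for $0\le j<k$, that $\tau_{i,s}<T$, and that $Q_i(s-T)\le m+T/(2K_0)$. If $Q_i(t)\ge m+k$ for some $t$ in slot $s$, then $\mathcal E_{i,s,k}$ occurs.*

*Proof.* Let $u$ be the last time in $(s-T,t]$ at which $Q_i$ jumps from $m$ to $m+1$. If there is none, put $u=s-T$. Then $Q_i>m$ on $[u,t]$. By (A3), all arrivals in $(u,t]$ are light, as is the arrival at $u$ when $u>s-T$.

Let $D$ be the number of departures in $(u,t]$. Since $Q_i(t)>m$, the number $D+1$ is at most the number of light points in $[u,t]$, plus $T/(2K_0)$ if $u=s-T$.

Let $u'\le u$ be the time at which the service in progress at $u$ began, and put $j=s-\lfloor u'\rfloor$. The interval $[u',t]$ is covered by $D+1$ services, so
$$t-u'\le K_0(D+1)+\sum(S-K_0)^+\le\sum_{l=0}^jX_{i,s-l}+\frac T2\,\mathbf 1\{u=s-T\}.$$
In either case $\sum_{l\le j}X_{i,s-l}\ge(t-u')/2\ge(j-1)/2$. Hence $j\le\tau_{i,s}<T$, and so $u>s-T$. By (A3), the first passages of $Q_i$ to the levels $m+1,\dots,m+k$ in $[u,t]$ supply the required points. ∎

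Call a profile a *barrier* if $\Psi_k(\pi)\le\pi_k/4$ whenever $\pi_k<\pi_{k-1}$.

**Lemma 5.2.** *There is a barrier with $\pi_k\le\exp(-d^{(k-2)^+})$ in case (a), $\pi_k\le\exp(-\gamma^k)$ in case (b), $\pi_k\le Ce^{-ck}$ in case (c), and $\pi_k\le Ck^{-\nu}$ in case (d). In case (a), $\pi_0$ depends only on the law of $S$.*

*Proof.* Put $u_j=\alpha_j/\alpha$. Given the service times and the times of the light points, $\tau$ is determined and the marks of the light points are i.i.d. uniform on $[0,\alpha]$. Below, $B$ is a large constant.

*(a)* A union bound gives
$$\Psi_k\le\mathbb E\binom\tau k\prod_{j<k}u_j\le\prod_{j<k}(C_1\pi_j)^{d-1},$$
where $C_1\ge1$ depends only on the law of $S$. Take $\pi_k=C_1^{-1}\exp(-Bd^{(k-2)^+})$. For $k\ge3$ the product equals $\exp(-B(d^{k-2}+2d-3))$, which is at most $C_1e^{-B}\pi_k\le\pi_k/4$.

*(b)* Let $k>\ell$. Taking a union bound over the last $\ell$ or the last $\ell+1$ points, and using $\mathbb P(\tau>x)\le Cx^{-\ell-\varphi}$, we get
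$$\Psi_k\le u_{k-1}\cdots u_{k-\ell}\,\mathbb E\big[\tau^\ell(1\wedge\tau u_{k-\ell-1})\big]\le Cu_{k-1}\cdots u_{k-\ell}\,u_{k-\ell-1}^\varphi\log\frac e{u_{k-\ell-1}}.\tag{5.1}$$
Take $\pi_k=e^{-\eta_k}$ with $\eta_k=\gamma^{k\vee\ell}+B(k\vee\ell)+B^2$. By (2.1), for $k>\ell$,
$$-\log\Psi_k\ge\gamma^k+\Lambda\big(B(k-\ell-1)+B^2\big)-\log(C\eta_k).$$
Since $\Lambda>1$, this is at least $\eta_k+\log4$ for all $k>\ell$ once $B$ is large.

*(c), (d)* Here $\beta\le2$. The event $\mathcal E_{i,s,k}$ requires $k-j$ points with marks at most $\alpha_j$. For $k-j\ge2$, the second factorial moment gives
$$\Psi_k\le\mathbb E\Big[1\wedge2\Big(\frac{\tau u_j}{k-j}\Big)^2\Big]\le C\pi_j^\Lambda(k-j)^{1-\beta}.$$
Let $\pi_0=\alpha/2$ and let $B$ be an integer. In case (c), take $\pi_k=\pi_02^{-\lfloor k/B\rfloor}$ and use $j=k-B$. In case (d), take $\pi_k=\pi_0$ for $k<2B$ and $\pi_k=\pi_02^{-l\nu}$ for $2^lB\le k<2^{l+1}B$. Then use $j=k/2$ and the identity $\nu\Lambda+\beta-1=\nu$. ∎

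Fix this barrier, and use the objects of Section 4 with any fixed $\delta\le\pi_0/2$ and $\theta$. Put
$$\epsilon_n=(\log n)^2/n,\qquad k_0=\min\{k:\pi_k\le\epsilon_n\},\qquad C_0=1+\theta^{-1}\log(2/\pi_0).$$
Let $T=\lceil n^{1/4}\rceil$ in case (a) and $T=\lceil n^{2/(\beta-1)}\rceil$ otherwise. In case (a) we set $\ell=1$; then (5.1) holds with $\varphi=1$.

**Proposition 5.3.** *W.h.p. the following holds for all integers $m\ge0$ simultaneously. If $U\le m-C_0$ on $[0,(k_0+2)T)$, then at time $(k_0+1)T$ we have $G_{m+k}\le\pi_k\vee\epsilon_n$ for all $k\ge0$. In cases (a) and (b) we also have $\max_iQ_i\le m+k_0+\ell$ at that time.*

*Proof.* The window has length polynomial in $n$, so w.h.p. all states in it are regular. By (4.1), throughout the window,
$$G_m\le\delta+e^{-\theta(m-1-U)}\le\pi_0,\qquad Q_i\le m+\theta^{-1}\log n+b_i .$$
Use the profile $\hat\pi=\pi\vee\epsilon_n$, and let
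$$\mathcal B_{i,s,k}=\mathcal E_{i,s,k}\cup\{\tau_{i,s}\ge T\}\cup\{\xi_{i,s-T}>T/(4K_0)\}.$$
These events are independent over $i$ and do not involve $m$. By Lemmas 3.2 and 4.1, the last two events in the union have probability $O(n^{-2})$.

If $\hat\pi_k<\hat\pi_{k-1}$, then $k\le k_0$ and $\mathbb P(\mathcal B_{i,s,k})\le\hat\pi_k/2$ for large $n$. By Chernoff's bound, more than $n\hat\pi_k$ of these events occur with probability at most $e^{-(\log n)^2/6}$. W.h.p. this happens for no such $k$ and no slot in the window. Lemma 5.1 and induction on $k\le k_0$ then give
$$G_{m+k}\le\hat\pi_k\quad\text{on }[kT,(k_0+2)T).$$
For $k>k_0$, the bound $G_{m+k}\le\epsilon_n$ holds from time $k_0T$ by monotonicity.

In cases (a) and (b), take $k=k_0+\ell+1$ and $s=(k_0+1)T$. By (5.1), $\Psi_k(\hat\pi)$ is $O(\epsilon_n^2\log n)$ in case (a) and $O(\epsilon_n^\Lambda\log n)$ in case (b). Both are $o(1/n)$. So w.h.p. no $\mathcal B_{i,s,k}$ occurs, and Lemma 5.1 gives the last claim. ∎

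### 5.2. Lower bounds

The first lemma adapts the lower bound of [3].

**Lemma 5.4.** *Let $S$ be arbitrary, $\lambda\ge\lambda_0>0$ and $d\le\log n$. Let $\mu$ be an integer median of the $Q_i(0)$. There are $D,C$, depending only on $\lambda_0$ and the law of $S$, such that w.h.p. $G_{\mu-D+j}(1)\ge e^{-Cd^j}$ for all $j\ge0$ with $e^{-Cd^j}\ge n^{-1/2}$.*

*Proof.* Choose an integer $D$ with $\mathbb P(N<D)\ge3/4$, and let $H_0=\{i:Q_i(0)\ge\mu,\ N_{i,0}<D\}$. W.h.p. $|H_0|\ge n/4$. Each member of $H_0$ has at most $D$ departures in $(0,1]$. Condition on the state at time $0$ and on the service times of slot $0$.

Let phase $j$ be the interval $(1-2^{1-j},1-2^{-j}]$, and let $H_j$ consist of the members of $H_{j-1}$ that receive a job in phase $j$. Put $h_0=1/4$ and $h_j=\lambda2^{-j-1}(h_{j-1}/4)^d$. Then $h_j\ge e^{-Cd^j}$.

Suppose $|H_{j-1}|\ge nh_{j-1}$ and $h_j\ge n^{-1/2}$. Until $nh_j$ members have received a job, at least $nh_{j-1}/2$ have not. By (A2), these receive jobs at total rate at least $\lambda n(h_{j-1}/4)^d$. So $|H_j|<nh_j$ has conditional probability at most
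$$\mathbb P(\mathrm{Poisson}(2nh_j)<nh_j)\le e^{-\sqrt n/4}.$$
Sum over $j$, and note that each member of $H_j$ has $Q_i(1)\ge\mu-D+j$. ∎

**Lemma 5.5.** *Fix $d$ and $\lambda$, and suppose $\mathbb P(S>x)\ge c'x^{-\beta}$ for $x\ge1$. There is $c_1>0$ with the following property. Let $1\ge\pi_1\ge\dots\ge\pi_k\ge2d/n$, put $\alpha_j'=\lambda(\pi_j/2)^{d-1}$, and let $E_j$ be independent standard exponentials. Suppose that, for some integer $x\ge1$,*
$$\pi_k\le c_1x^{1-\beta}\,\mathbb P\Big(\sum_{j=1}^{k-1}E_j/\alpha_j'\le x\Big).\tag{5.2}$$
*Let $e_k$ be the probability that $G_j(t)<\pi_j$ for some $1\le j\le k$ and some $t$ in slot $0$. Then $e_k\le(x+1)e_{k-1}+e^{-n\pi_k/4}$.*

*Proof.* Since $S$ is not constant, $\mathbb P(S\le1-c_2)>0$ for some $c_2\in(0,1)$. For a given server and $-2x\le s<-x$, consider the event that

- $Z_{i,s-j}\le j-c_2$ for all $j\ge1$;
- there is a point in $[s+1-c_2,s+1)$ with mark at most $\lambda$;
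- $S_{i,s,1}>2x+1$.

Since $\mathbb EZ<\infty$, its probability is at least $cx^{-\beta}$. These events are disjoint for distinct $s$, so their union has probability at least $cx^{1-\beta}$.

On such an event, all services begun before slot $s$ end before time $s+1-c_2$. An idle server has $a_i\ge\lambda$ by (A1), so a service begins in slot $s$. The first such service lasts beyond time $1$.

Independently, with the probability appearing in (5.2), the interval $[-x,0)$ contains successive points with marks at most $\alpha_1',\dots,\alpha_{k-1}'$. If $G_j\ge\pi_j$ on $[-x,0)$ for all $j<k$, then (A4) shows that $Q_i\ge k$ throughout slot $0$.

The events described are independent over $i$, and for small $c_1$ they have probability at least $2\pi_k$. Chernoff's bound and stationarity complete the proof. ∎

### 5.3. Completing the proof

*Upper bounds.* Take $\delta=\min\{\pi_0/2,\ \varepsilon/10,\ 1/100\}$. Apply Proposition 4.3 in setting (U), with $A$ so large that $(k_0+2)T=o(n^A)$. Then w.h.p. the hypothesis of Proposition 5.3 holds with the constant $m=\lceil v+C_0\rceil$. Hence $\overline P_{m+k}\le\pi_k$, and Lemma 5.2 gives the upper bounds on $\overline P_k$. The upper bounds on $\max_iQ_i$ follow because $k_0\le\log\log n/\log d+3$ in case (a), and $k_0\le\log\log n/\log\gamma+1$ in case (b).

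*Lower bounds.* Case (a) follows from Lemma 5.4, since $\mu\ge0$.

For the other cases, put $\sigma_k=1+\sum_{j=1}^{k-1}1/\alpha_j'$ and $x=\lceil2\sigma_k\rceil$. By Markov's inequality, (5.2) holds for the recursively defined sequence $\pi_k=c\sigma_k^{1-\beta}$. So $e_k\to0$ exponentially fast for each fixed $k$, and $\underline P_k\ge\pi_k$. Moreover $\sigma_{k+1}\le\sigma_k+C\sigma_k^\Lambda$. This gives $\sigma_k\le C^k$ if $\Lambda=1$ and $\sigma_k\le Ck^{1/(1-\Lambda)}$ if $\Lambda<1$. Cases (c) and (d) follow.

In case (b), for $k\ge\ell+2$ take $x=\lceil k/\alpha'_{k-\ell-1}\rceil$. Requiring $E_j\le\alpha_j'/\alpha_{k-\ell-1}'$ for every $j<k$ shows that the right side of (5.2) is at least
$$e^{-Ck}\big(\pi_{k-1}\cdots\pi_{k-\ell}\,\pi_{k-\ell-1}^\varphi\big)^{d-1}.$$
Put $B=C/(\Lambda-1)$ and $B'=\Lambda B(\ell+1)/(\Lambda-1)$. By (2.1), the sequence $\pi_k=\exp(-B''\gamma^k+Bk+B')$ satisfies (5.2) for $k\ge\ell+2$. For large $B''$ it is decreasing, and its first $\ell+1$ terms lie below those of the previous paragraph.

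As long as $\pi_k\ge n^{-1/2}$, we have $k=O(\log\log n)$ and $x\le n^C$. Hence $e_k\le n^{Ck}e^{-c\sqrt n}\to0$. Both lower bounds in (b) follow. ∎

## 6. Proof of Theorem 2.4

Constants now depend only on the law of $S$. Put
$$r=\lambda d\ge3/2,\quad z=z(r),\quad\kappa=\kappa(r),\quad\omega=r(1-z),\quad k_r=\kappa^{-1}\log(1/\varepsilon).$$
Then $\mathbb Ee^{-\omega S}=e^{-\kappa}$ and $\kappa(3/2)\le\kappa\le\omega\le d$. We show in Appendix A that
$$0\le k_r-k^*\le C.\tag{6.1}$$
Define $\zeta_i=q_i+(\omega/\kappa)R_i$. A start leaves $e^{-\kappa\zeta_i}$ unchanged in mean.

### 6.1. The lower bound

**Lemma 6.1.** *We have $\mathbb E(k_r-Q_1)^+\le C\log d$. Of (A1)–(A4), only the bound $a_1\le r$ is used.*

*Proof.* For $h=e^{-\kappa\zeta_1}$,
$$\mathcal Lh=\omega\big[(1-a_1/r)h-\mathbf 1\{Q_1=0\}\big],\qquad
\mathcal L\sqrt h\le r(1-\sqrt z)\Big[\frac{1+\sqrt z}2-\frac{a_1}r\Big]\sqrt h .$$
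Both $1-h$ and $\sqrt h$ are admissible. Lemma 3.1 and the Cauchy–Schwarz inequality give
$$\frac{1-\sqrt z}2\,\mathbb E\sqrt h\le\mathbb E\big[(1-a_1/r)\sqrt h\,\big]\le\big(\mathbb E[(1-a_1/r)h]\big)^{1/2}\le\sqrt\varepsilon .\tag{6.2}$$

It remains to remove the residual time from $h$. Let $\mathbb E^0$ be the Palm expectation for a typical job served by server $1$, and let $S$ be its service time. Let $D_1$ and $D_0$ be the numbers of jobs left behind by this job and by its predecessor. They have the same law, $D_1\ge D_0-1$, and $S$ is independent of $D_0$. During the service, $q_1\le D_1$ and $Q_1\ge D_0$. Therefore
$$\mathbb E\sqrt h\ge\lambda\,\mathbb E^0\Big[e^{-\kappa D_1/2}\int_0^Se^{-\omega u/2}du\Big]\ge\frac cd\,\mathbb E^0\big[e^{-\kappa D_1/2};S\ge1\big].$$

Put $k'=k_r-2\kappa^{-1}\log d$. By (6.2), $\mathbb E^0[e^{\kappa(k'-D_1)/2};S\ge1]\le C$. Splitting according to whether $S\ge1$, we see that $\Delta=\mathbb E^0(k'-D_1)^+$ satisfies
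$$\Delta\le C+\mathbb P(S<1)(\Delta+1).$$
Since $\mathbb P(S<1)<1$, this gives $\Delta\le C$. Finally,
$$\mathbb E(k'-Q_1)^+\le\varepsilon k_r+\lambda\,\mathbb E^0[S(k'-D_0)^+]\le C .\qquad∎$$

### 6.2. The upper bound

Fix $\delta\le1/100$. Take $\theta$ and $v$ from Proposition 4.3 in setting (V), with $A=6$.

**Lemma 6.2.** *There are $m_1\le k_r+C\log d$ and a function $f:[0,\infty)\to[0,C]$ such that*
$$Y=\langle q+R\rangle+\langle f(\zeta)\rangle$$
*is admissible, $\mathcal LY\le2$ in every state, and $\mathcal LY\le-\varepsilon/2$ whenever $L\ge m_1$.*

*Proof.* Let $c_0=\int_0^{\kappa(3/2)}ue^{-u}du$ and $m=k_r+1/2+\kappa^{-1}\log2$. Define
$$\eta(t)=\frac{\theta c_0}4e^{-\theta(m+1-t)},\qquad w(t)=\exp\Big(\frac{2\kappa}{c_0}\int_0^{t\wedge(m+1)}\eta\Big),\qquad f(t)=\frac1\omega\int_t^\infty\kappa e^{-\kappa u}w(u)\,du .$$
Then $1\le w(t)\le e^{\kappa(t\wedge1)/2}$, so $0\le f\le2/\omega$. Since $w$ is nondecreasing, $f(t)$ is an increasing concave function of $e^{-\kappa t}$. A start leaves $\langle q+R\rangle$ unchanged in mean. Hence $Y$ is admissible.

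We have $\mathcal L\langle q+R\rangle=I-\varepsilon$. For a server with $\zeta_i=t$,
$$\mathcal Lf(\zeta_i)=e^{-\kappa t}w(t)\mathbf 1\{Q_i>0\}-a_i\big(f(t)-f(t+1)\big).$$
This is always at most $1$, so $\mathcal LY\le2$. If $t>m$, it is at most $e^{-\kappa(m-1/2)}=\varepsilon/2$.

Now let $t\le m$. For $u\in[0,1]$ we have $w(t+u)\ge w(t)(1+2\kappa\eta(t)u/c_0)$. Also $\int_0^1\kappa^2ue^{-\kappa u}du\ge c_0$. Therefore
$$f(t)-f(t+1)\ge\omega^{-1}e^{-\kappa t}w(t)\big(1-z+2\eta(t)\big)\ge r^{-1}e^{-\kappa t}w(t)\big(1+2\eta(t)\big).$$

Put $m_1=m+1+2K+\theta^{-1}\log(4d/(\theta c_0))$ and suppose $L\ge m_1$. By (4.1), the fraction of servers with $q_j\le t$ is at most $e^{-\theta(L-t-2K)}\le\eta(t)/d$. Since $q_i\le t$, (A4) gives $a_i\ge r(1-\eta(t))$.

As $\eta(t)\le1/2$, we have $(1-\eta)(1+2\eta)\ge1$. An idle server has $t=0$ and $w(0)=1$. Hence $\mathcal Lf(\zeta_i)\le-\mathbf 1\{Q_i=0\}$ when $t\le m$. Averaging over all servers gives $\mathcal L\langle f(\zeta)\rangle\le-I+\varepsilon/2$. ∎

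A crude moment bound will handle the exceptional event in Proposition 4.3.

**Lemma 6.3.** *We have $\mathbb EY^2\le C(d/\varepsilon)^2$.*

*Proof.* Let $F(q,R)=\mathbb E(R+S_1+\dots+S_q)^3$, where the $S_j$ are independent copies of $S$. A start leaves $F(q_i,R_i)$ unchanged in mean, and
$$\mathcal L\langle F\rangle\le3\langle aq^2\rangle-3\langle q^2\rangle+Cd\,\langle(1+q+R)(1+R)\rangle .$$
By (A1) and Chebyshev's sum inequality, $\langle aq^2\rangle\le\lambda\langle q^2\rangle$. Hence
$$\mathcal L\langle F\rangle\le-2\varepsilon\langle q^2\rangle+Cd^2\varepsilon^{-1}\langle(1+R)^2\rangle .$$
Apply Lemma 3.1 and use $\mathbb ER_1^2\le\mathbb ES^3$. ∎

*Proof of Theorem 2.4.* We have $q_i+R_i\le y_i+K+b_i$ and $\langle y\rangle\le U=L+V$. So there is $m_2=m_1+C$ such that, at any time in slot $s$,
$$L<m_1\ \text{ and }\ V\le v\quad\Longrightarrow\quad Y-m_2\le\langle\xi_{\cdot,s}\rangle-\mathbb E\xi-1.\tag{6.3}$$

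An arrival changes $Y$ by at most $C/n$, and a start by at most $C(1+S)/n$. Both occur at mean rate $\lambda n$. So the expected sum of the squared jumps of $Y$ is at most $C/n$ per unit time.

The function $\Phi(y)=((y-m_2)^+)^2/2$ satisfies $\Phi(y+\Delta)\le\Phi(y)+\Phi'(y)\Delta+\Delta^2/2$. Lemma 3.1 applied to $\Phi(Y)$, together with Lemma 6.2, gives
$$\frac\varepsilon2\,\mathbb E(Y-m_2)^+\le\frac Cn+3\,\mathbb E\big[(Y-m_2)^+;L<m_1\big].$$
We split the last expectation in two.

- On $\{V\le v\}$, by (6.3) and the inequality $(u-1)^+\le u^2$, it is at most $\operatorname{Var}(\xi)/n$.
- On $\{V>v\}$, by Lemma 6.3 and Proposition 4.3, it is at most $C(d/\varepsilon)n^{-3}\le C/n$.

Consequently
$$\mathbb E(Y-m_2)^+\le\frac C{n\varepsilon}\le C.\tag{6.4}$$
Thus $\mathbb EQ_1\le1+\mathbb EY\le k_r+C\log d$. Since
$$\mathbb E|Q_1-k_r|=\mathbb EQ_1-k_r+2\,\mathbb E(k_r-Q_1)^+,$$
Lemma 6.1 and (6.1) give the first claim. The mean waiting time equals $\mathbb Eq_1/\lambda$, and $\varepsilon k^*\le C$. This gives the second claim. ∎

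## 7. Proof of Theorem 2.6

*Lower bound.* Let $\mu$ be an integer median of the $Q_i(0)$. By Theorem 2.4,
$$\mathbb E|\mu-k^*|\le2\,\mathbb E|Q_1-k^*|\le C\log d .$$
If $d\le\log n$, Lemma 5.4 gives $\max_iQ_i(1)\ge\mu+\log\log n/\log d-C$ w.h.p. If $d>\log n$, then $\log\log n/\log d<1$ and the bound $\max_iQ_i(0)\ge\mu$ suffices.

*Upper bound.* Take the barrier of case (a), and use Section 6.2 with $\delta=\min\{\pi_0/2,1/100\}$. By Proposition 4.3 and Chebyshev's inequality, w.h.p. we have $V\le v$ and $\langle\xi_{\cdot,s}\rangle\le\mathbb E\xi+1$ on all slots meeting $[0,\sqrt n]$. On this event, (6.3) and Lemma 6.2 show that $\mathcal LY<0$ whenever $Y>m_2$.

Since $Y$ is admissible, $Y(t)-Y(0)-\int_0^t\mathcal LY$ is a martingale $\mathcal M(t)$ minus a nondecreasing process. The bound on the jumps of $Y$ gives $\mathbb E\mathcal M(t)^2\le Ct/n$. Considering the last visit of $Y$ to $[0,m_2]$ and using Doob's inequality, we get w.h.p.
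$$\sup_{[0,\sqrt n]}Y\le Y(0)\vee m_2+2\sup_{[0,\sqrt n]}|\mathcal M|\le Y(0)\vee m_2+1 .$$

On the same event, $U\le\langle x\rangle+v\le Y+K+v$. Also $(k_0+2)T\le\sqrt n$ for large $n$. So Proposition 5.3 applies with the random level $m=\lceil Y(0)\vee m_2+C\rceil$. W.h.p., at time $(k_0+1)T$,
$$\max_iQ_i\le m_2+(Y(0)-m_2)^++\frac{\log\log n}{\log d}+C .$$
Finally, $m_2\le k^*+C\log d$, and $(Y(0)-m_2)^+$ is tight by (6.4). Stationarity completes the proof. ∎

## References

1. P. Agarwal and K. Ramanan, *Invariant states of hydrodynamic limits of randomized load balancing networks*, arXiv:2008.08510.
2. R. Aghajani and K. Ramanan, *The hydrodynamic limit of a randomized load balancing network*, Ann. Appl. Probab. 29 (2019).
3. Y. Azar, A. Broder, A. Karlin and E. Upfal, *Balanced allocations*, SIAM J. Comput. 29 (1999).
4. S. Bhamidi, A. Budhiraja and M. Dewaskar, *Near equilibrium fluctuations for supermarket models with growing choices*, Ann. Appl. Probab. 32 (2022).
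5. M. Bramson, *Stability of join the shortest queue networks*, Ann. Appl. Probab. 21 (2011).
6. M. Bramson, Y. Lu and B. Prabhakar, *Randomized load balancing with general service time distributions*, Proc. ACM SIGMETRICS (2010).
7. M. Bramson, Y. Lu and B. Prabhakar, *Asymptotic independence of queues under randomized load balancing*, Queueing Syst. 71 (2012).
8. M. Bramson, Y. Lu and B. Prabhakar, *Decay of tails at equilibrium for FIFO join the shortest queue networks*, Ann. Appl. Probab. 23 (2013).
9. A. Braverman, J. G. Dai and M. Miyazawa, *Heavy traffic approximation for the stationary distribution of a generalized Jackson network: the BAR approach*, Stoch. Syst. 7 (2017).
10. G. Brightwell, M. Fairthorne and M. Luczak, *The supermarket model with bounded queue lengths in equilibrium*, J. Stat. Phys. 173 (2018).
11. S. Foss and N. Chernova, *On the stability of a partially accessible multi-station queue with state-dependent routing*, Queueing Syst. 29 (1998).
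12. T. Hellemans and B. Van Houdt, *Mean waiting time in large-scale and critically loaded power of d load balancing systems*, arXiv:2004.00876.
13. E. Yu. Kalimulina, *Critical heavy traffic and diffusion limits for shortest-of-d dynamic routing*, arXiv:2611.22569.
14. J. Kiefer and J. Wolfowitz, *On the characteristics of the general queueing process, with applications to random walk*, Ann. Math. Statist. 27 (1956).
15. X. Liu, K. Gong and L. Ying, *Steady-state analysis of load balancing with Coxian-2 distributed service times*, Naval Res. Logist. 69 (2022).
16. M. Luczak and C. McDiarmid, *On the maximum queue length in the supermarket model*, Ann. Probab. 34 (2006).
17. M. Mitzenmacher, *The power of two choices in randomized load balancing*, IEEE Trans. Parallel Distrib. Syst. 12 (2001).
18. D. Mukherjee, S. Borst, J. van Leeuwaarden and P. Whiting, *Universality of power-of-d load balancing in many-server systems*, Stoch. Syst. 8 (2018).
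19. Y. Peres, K. Talwar and U. Wieder, *Graphical balanced allocations and the $(1+\beta)$-choice process*, Random Structures Algorithms 47 (2015).
20. S. M. Varma, F. Castro and S. T. Maguluri, *Power-of-d choices load balancing in the sub-Halfin–Whitt regime*, arXiv:2208.07539.
21. N. Vvedenskaya, R. Dobrushin and F. Karpelevich, *Queueing system with selection of the shortest of two queues: an asymptotic approach*, Probl. Inf. Transm. 32 (1996).

## Appendix A. Proofs of Two Elementary Estimates

### A.1. Proof of Lemma 3.2

The strong law gives $\tau<\infty$. The defining inequality holds at $j=1$ and fails at $j=\tau+1$, which gives $\tau\ge1$ and the bound on the sum. The exponential moment follows from Chernoff's bound.

For the polynomial bound, choose $c'\in(\mathbb EX_0,c_0)$ and $b>1$ with $bc'<c_0$. For large $j$, the event $\tau\in[j,bj]$ implies that the first $\lfloor bj\rfloor+1$ terms have average at least $c'$. Summing over a geometric sequence of values of $j$, it suffices to prove
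$$\mathbb P(X_1+\dots+X_j\ge c'j)\le Cj^{1-\beta}.$$
For $p>\beta\vee2$ we have $\mathbb E(X_0\wedge j)^p\le Cj^{p-\beta}$. Also $\mathbb E(X_0\wedge j)^2\le Cj^{1-c}$ for some $c>0$. Truncation at $j$ and Rosenthal's inequality bound the probability by
$$j\,\mathbb P(X_0>j)+Cj^{-p}\big(j^{1+p-\beta}+j^{(2-c)p/2}\big).$$
This is $O(j^{1-\beta})$ when $p$ is large. ∎

### A.2. Proof of (6.1)

Both $\kappa(r)$ and $\omega(r)=r(1-z(r))$ increase with $r$. The function $\omega\mapsto-\log\mathbb Ee^{-\omega S}$ is concave and vanishes at $0$, so $\kappa(r)/\omega(r)$ is nonincreasing.

Let $\psi(u)=u/(1-e^{-u})$. Then $\psi(\kappa(r))=r\kappa(r)/\omega(r)$, and hence $\psi(\kappa(\lambda d))\ge\lambda\psi(\kappa(d))$. We have $\psi'\ge1/2$, and $\psi(u)\le Cu$ for $u\ge\kappa(3/2)$. It follows that
$$0\le\kappa(d)-\kappa(\lambda d)\le C\varepsilon\kappa(d).$$
Therefore $0\le k_r-k^*\le C\varepsilon\log(1/\varepsilon)\le C$. ∎
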